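\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\TFNP}{\mathrm{TFNP}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\PRWO}{\mathrm{PRWO}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\PLS}{\mathrm{PLS}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Prov}{\mathrm{Pr}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Ok}{\mathrm{Ok}}
\newcommand{\Snd}{\mathrm{Snd}}
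\newcommand{\cir}{\mathrm{circ}}

\begin{document}

\title{Witnessing at Every Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ordinal analysis can be made feasible enough to describe the total $\NP$ search problems of strong theories. By results of Beckmann and Akbar Tabatabai, the problems of $\PA$ with transfinite induction below $\alpha$ are those solved by $\PV$-verified polynomial time steps that descend below $\alpha$. This description requires an $\epsilon$-number with feasible arithmetic, and its search spaces are unbounded. In this paper we remove these restrictions. In the first part, we prove the theorem for primitive recursive notation systems, and we extend it to Turing progressions, where $\gamma$ iterations of consistency over $\PA$ correspond to the ordinal $\epsilon_0\cdot(\gamma+1)$. We also show that the hierarchy of programs grows at every limit ordinal and nowhere else. In the second part, we replace the programs by syntactic, polynomially bounded problems, which ask for an error in a transfinitely iterated implicit Extended Frege refutation. As a consequence, the strong proof systems of $\PA$ and of $S^1_2$ are polynomially equivalent to Extended Frege with the implicit construction iterated $\epsilon_0$ and $\omega$ times, respectively.\\

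\noindent\textbf{Keywords}. Total search problems, ordinal analysis, Turing progressions, implicit proofs.
\end{abstract}

\section{Introduction}

A witnessing theorem turns a proof that a search problem always has a solution into a procedure that finds one. For strong theories the classical tool is ordinal analysis, which bounds the running time of the procedure. For $\NP$ search problems such a bound says nothing, since exhaustive search takes only exponential time. What matters here is the reasoning needed to see that the search succeeds. Beckmann \cite{Be} for $\PA$, and Akbar Tabatabai \cite{AT} for its extensions by transfinite induction, put this reasoning in a normal form: a polynomial time step, verified in $\PV$, is repeated while an ordinal decreases. In the notation of \cite{AT},
\begin{equation}\label{Old}
\TFNP\Big(\PA+\bigcup_{\beta\prec\alpha}\TI(\prec_\beta)\Big)=\bigcup_{\beta\prec\alpha}\PLS(\preceq_\beta).
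\end{equation}
The preprint \cite{AT17} also considers the fragments $I\Sigma_n$.

This theorem has three limitations. First, $\alpha$ must be an $\epsilon$-number, equipped with polynomial time arithmetic whose laws are provable in $\PV$. Secondly, it does not describe the individual classes $\PLS(\preceq_\beta)$, or theories such as $\PA+\Con(\PA)$, which gain new search problems without gaining new provably total functions. Thirdly, its programs are not themselves $\NP$ search problems. Their states have no polynomial bound, and being a program is a matter of provability. In bounded arithmetic, by contrast, one has concrete complete problems, such as finding an error in an exponentially long Extended Frege refutation \cite{BB}. We address the first two points with ordinal programs and the third with implicit proofs.

\subsubsection*{Ordinal programs}

We first prove (\ref{Old}) with no feasibility assumption on the notation system (Theorem \ref{General}). We then let $\PA^\gamma$ be $\PA$ with $\gamma$ iterations of consistency along any polynomial time well-order, and show (Theorem \ref{Progression} and Corollary \ref{PAProgression}) that
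\[
\TFNP(\PA^\gamma)=\bigcup_{\delta\prec\epsilon_0}\PLS(\preceq_{\epsilon_0\cdot\gamma+\delta}).
\]
For instance, the ordinal of $\PA+\Con(\PA)$ is $\epsilon_0\cdot2$. Finally, we determine all inclusions between the classes (Corollary \ref{Inclusions}):
\[
\PLS(\preceq_\beta)\subseteq\PLS(\preceq_\gamma)\quad\text{iff}\quad\beta\prec\gamma+\omega .
\]
Hence the ordinals in these theorems are optimal. As in (\ref{Old}), the classes are classes of formulas, and they are closed under $\PV$-provable reductions. A separation under arbitrary polynomial time reductions would imply $\mathrm{P}\neq\NP$. We do not obtain one, even relative to an oracle.

The ordinal $\epsilon_0\cdot2$ is familiar from the $\Pi^0_1$-analysis of Schmerl \cite{Sch} and Beklemishev \cite{Bek}, and Freund \cite{Fre} relates iterated consistency to the heights of infinite proofs. We use Schmerl's reflexive induction to connect these ordinals with local search. Slowing down a descending sequence is a classical device, see \cite{FS}, and so is passing to a feasible copy of an order, see \cite{Gri}. Our separation is a G\"odelian argument, in the spirit of the one for a single exponential in \cite{Kra90}.

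\subsubsection*{Implicit proofs}

An implicit proof \cite{Kra04} is a circuit describing an exponentially long proof, together with a proof that the description is correct. We iterate this construction along a well-order, starting from Extended Frege ($\EF$) and always certifying in $\EF$. Let $\WP_\gamma$ be the problem of finding an error in a refutation of height $\gamma$ given by a circuit. We show that $\omega$ levels of local search correspond to a constant number of implicit steps, uniformly at all ordinals (Theorem \ref{Complete}). In particular, \emph{the problems $\WP_\gamma$ for $\gamma\prec\epsilon_0$ form a complete family for $\TFNP(\PA)$}, and the same holds, with the corresponding ordinals, for the other theories above. We also prove (Theorem \ref{Systems}) that
\[
Q_{\PA}\equiv_p i_{\epsilon_0}\EF\qquad\text{and}\qquad Q_{S^1_2}\equiv_p i_\omega\EF ,
\]
where $Q_T$ is the strong proof system of $T$, and finite heights in the second equivalence are written in unary.

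Kraj\'\i\v cek \cite{Kra04} matched one implicit step with $V^1_2$ and the finite iterations with $T_2+\mathrm{Exp}$, and indicated that further iteration should reach much stronger theories. Beckmann and Buss \cite{BB} proved that what is essentially $\WP_0$ is complete for $V^1_2$. The recent papers \cite{FGPR,PT} characterize implicit versions of resolution and of fragments of the quantified propositional calculus. Pudl\'ak \cite{Pud20} observed that $Q_{S^1_2}$, which is the proof system of $S^1_2+\Con(S^1_2)$, simulates every finite iteration. He conjectured that these iterations capture that theory; see the account in \cite{FGPR}. Our second equivalence confirms this when the number of iterations is part of the proof. For a fixed number, it fails for provable simulations (Remark \ref{Fixed}).

Applying Kraj\'\i\v cek's theorem repeatedly loses a polynomial at each step, and it gives no way to pass a limit ordinal. We construct instead a single proof that certifies a larger copy of itself. The idea is related to the proof of L\"ob's theorem and to the self-simulating tilings of \cite{DRS}.\\

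The paper is organized as follows. Section \ref{Prelim} fixes conventions and gives an evaluation lemma for $\PV$, and Section \ref{Orders} introduces the orders we use. Section \ref{Programs} proves the results on ordinal programs, and Section \ref{Implicit} those on implicit proofs.

\section{Preliminaries}\label{Prelim}

As in \cite{AT}, $\PV$ is the universal first-order theory of polynomial time (\emph{ptime}) functions, and $\PRA$ and $\PA$ are taken to extend it. Terms and open formulas are in $\mathcal{L}_{\PV}$ unless we say otherwise. We identify numbers with binary strings, and code tuples by concatenating self-delimiting fields. Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. We use Herbrand's theorem for $\PV$ and $\PRA$ freely, including its form for $\exists\forall$-formulas \cite{KPT}.

A \emph{search problem} is an open formula $A(x,y)$. It is \emph{bounded} if $\PV\vdash A(x,y)\to y\leq t(x)$ for some term $t$. The class $\TSP(T)$ consists of the problems with $T\vdash\forall x\exists yA(x,y)$, and $\TFNP(T)$ of the bounded ones among them. A problem $A$ \emph{reduces} to $B$ if there are terms $f,g$ with $\PV\vdash B(f(x),y)\to A(x,g(x,y))$.

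The theory $\PV$ is finitely axiomatizable up to definitions; see \cite[Chapter VIII]{CN} for the two-sorted version. We use this in the following form. There are a finite language $\mathcal{L}_0\subseteq\mathcal{L}_{\PV}$ and a finite set $\PV_0$ of open $\mathcal{L}_0$-theorems of $\PV$ such that every symbol of $\PV$ is provably equal to an $\mathcal{L}_0$-term, and $\PV_0$ proves every $\mathcal{L}_0$-theorem of $\PV$. To get this form, put a clocked universal machine, the function $\#$ and the symbols for binary numerals in $\mathcal{L}_0$. By compactness, finitely many open axioms of $\PV$ imply the finite axiomatization and the definitions of these symbols. Rewrite those axioms in $\mathcal{L}_0$.

A \emph{certificate} for an open $\mathcal{L}_0$-formula is a propositional derivation of it from substitution instances of $\PV_0$ and of the equality axioms. By Herbrand's theorem, every open $\mathcal{L}_0$-theorem of $\PV$ has a certificate.

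\begin{lemma}[Evaluation]\label{Eval}
There are an evaluation algorithm and a constant $c$ for which $\PV$ proves the following. Suppose there is a string of length $(|a|+2)^{2^{cm}}$. Then, under the assignment $a$, the algorithm evaluates all $\mathcal{L}_0$-terms and open $\mathcal{L}_0$-formulas of length at most $m$ within that many steps. Its values commute with the function symbols and connectives, and every formula with a certificate of length at most $m$ has the value true.
\end{lemma}
\begin{proof}
For some $c_0$, each of the finitely many symbols is computed in time $(n+2)^{c_0}$ on arguments of length $n$. Evaluate the subterms one after another. Induction on their depth gives the time bound, and commutation holds by construction. An instance of an axiom has the value true, because the axiom holds of the values of the substituted terms. Length induction along the certificate completes the proof.
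\end{proof}

In particular, the value of any fixed formula provably agrees with its truth.

\section{Polynomial-time Orders}\label{Orders}

In this section we introduce the orders along which programs descend. No ordinal arithmetic is required of them.

\begin{definition}
A \emph{ptime order} is a well-order $(W,\prec)$ given by open formulas that define a strict linear order provably in $\PV$. We write $W_\beta=\{\gamma\in W\mid\gamma\preceq\beta\}$. The sum $V+W$ puts $W$ above $V$. The product $V\cdot W$ consists of the pairs $(w,v)$, compared first by $w$. The order $\omega$ consists of the numbers in binary, and $n$ also denotes the order with $n$ elements. An \emph{embedding} is a term that is $\PV$-provably order-preserving.
\end{definition}

For $\epsilon_0$ we use the notation system of \cite{BBP}. It has ptime addition, multiplication, subtraction and division, with their laws provable in $\PV$; see \cite[Section 3]{AT}. Put $\omega_0=1$ and $\omega_{n+1}=\omega^{\omega_n}$.

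By a \emph{primitive recursive order} we mean a well-order given by open $\mathcal{L}_{\PRA}$-formulas and provably linear in $\PRA$.

\begin{lemma}\label{Copy}
Every primitive recursive order $O$ is isomorphic to a ptime order $O^*$, by primitive recursive maps and provably in $\PRA$.
\end{lemma}
\begin{proof}
Fix a deterministic machine deciding membership and comparison in $O$. Let $T_n$ record its computations on all arguments up to $n$, in a canonical way. Let $O^*$ consist of the pairs $\langle n,T_n\rangle$ such that, according to $T_n$, we have $n\in O$ and the order restricted to the numbers up to $n$ is linear. This condition is ptime. Compare two elements by consulting the longer table. By determinism, $\PV$ proves that any two tables agree where both are defined. It therefore proves linearity, by consulting the longest of three tables. The isomorphism is $n\mapsto\langle n,T_n\rangle$.
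\end{proof}

For a primitive recursive $f$, let $\PRWO_f(\beta)$ say that for every $x$ there is an $n$ at which $f(x,n+1)\prec f(x,n)\preceq\beta$ fails. Let $\PRWO(O)$ be the set of these sentences for all $f$ and all $\beta\in O$. We recall the result on which (\ref{Old}) rests.

\begin{theorem}[Friedman and Sheard \cite{FS}]\label{FriShe}
Let $O$ be an elementary recursive ordinal notation system in the sense of \cite{FS}; in particular, it has provably well-behaved addition, multiplication and $\beta\mapsto\omega^\beta$. Then $\PA+\bigcup_{\beta\in O}\TI(\prec_\beta)$ and $\PRA+\PRWO(O)$ have the same $\Pi^0_2$-theorems.
\end{theorem}

\section{Ordinal Programs and Arithmetic}\label{Programs}

We first develop a small calculus of programs, which lets us work with primitive recursive steps. We then apply it to arbitrary notation systems and to iterated consistency. The last subsection separates the levels.

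\subsection{A Calculus of Programs}

\begin{definition}\label{Program}
Let $W$ be a ptime order. A \emph{$W$-program} for $A(x,y)$ consists of an open formula $G(x,z)$, the \emph{invariant}, and terms $i(x)$, $N(x,z)$, $\ell(x,z)$ and $p(x,z)$, such that $\PV$ proves:
\begin{itemize}
\item $G(x,i(x))$,
\item $G(x,z)\to\ell(x,z)\in W$,
\item $G(x,z)\wedge\neg A(x,p(x,z))\to G(x,N(x,z))\wedge\ell(x,N(x,z))\prec\ell(x,z)$.
\end{itemize}
We call $\ell(x,z)$ the \emph{level} of the \emph{state} $z$. The program \emph{halts} at $z$ if $A(x,p(x,z))$ holds. The class of problems with a $W$-program is $\LS(W)$, and $\PLS(W)$ consists of its bounded members.
\end{definition}

\begin{remark}
The class $\LS(W_\beta)$ is the class $\LS(\preceq_\beta)$ of \cite{AT}, where the level is a separate argument and a program always ends at level $0$. In one direction, store the level in the state. In the other, use the invariant ``$G(x,z)$, and either $\ell(x,z)\preceq\gamma$ or the program halts at $z$'', and jump to level $0$ upon halting. We use both notations.
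\end{remark}

Clearly $\LS(W)$ is closed under reductions, and $\LS(V)\subseteq\LS(W)$ whenever $V$ embeds in $W$. The problem of finding a string of length at least $x$ is in $\LS(\omega)$: append one bit at each step.

\begin{lemma}[Gluing]\label{Glue}
\begin{description}
\item[$(i)$] Let $G,i,\ell$ satisfy the first two conditions of Definition \ref{Program} for $W$. Suppose that the following problem, called a \emph{round}, is in $\LS(V)$: given $x,z$ with $G(x,z)$, find $y$ such that either $A(x,y)$, or $G(x,y)$ and $\ell(x,y)\prec\ell(x,z)$. Then $A\in\LS(V\cdot W)$.
\item[$(ii)$] If $\forall x\exists yA(x,y)$ follows in $\PV$ from the totality of some problems in $\LS(V)$, then $A\in\LS(V\cdot n)$ for some $n$.
\end{description}
\end{lemma}
\begin{proof}
For $(i)$, a state is a pair of $z$ and a state of the program for the round at $z$. Its invariant is the conjunction of the two invariants, and its level is the pair of the two levels. If the round ends without solving $A$, start a new round at its output. This lowers the $W$-coordinate.

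For $(ii)$, finitely many problems are used, and by tagging we may merge them into one problem $B\in\LS(V)$. Then $\PV\vdash\exists u\exists y\forall v\,[B(u,v)\to A(x,y)]$. Herbrand's theorem gives terms $t_1(x),t_2(x,v_1),\ldots,t_n(x,v_1,\ldots,v_{n-1})$ such that a solution to $A$ is provably computable in ptime from any $v_1,\ldots,v_n$ with $\bigwedge_jB(t_j,v_j)$. Find the $v_j$ in $n$ rounds and apply $(i)$.
\end{proof}

\begin{lemma}\label{PR}
$\TSP(\PRA)\subseteq\bigcup_k\LS(\omega^k)$.
\end{lemma}
\begin{proof}
For a primitive recursive $f$, let the open formula $C_f(x,w)$ say that $w$ is a computation of $f$ on $x$, listing all intermediate values. By induction on $f$, we have $C_f\in\LS(\omega^k)$ for some $k$. Composition is handled by Lemma \ref{Glue}$(ii)$, since $\omega^k\cdot n$ embeds in $\omega^{k+1}$. Recursion is handled by Lemma \ref{Glue}$(i)$, with the number of remaining recursion steps as the level.

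Now $\PV$ with the totality of all $C_f$ defines the functions of $\PRA$ and proves their equations. It also proves open induction for them: a suitable computation tabulates the induction formula up to a given number, and length induction applies to the table. So it proves every $\mathcal{L}_{\PV}$-theorem of $\PRA$, and Lemma \ref{Glue}$(ii)$ applies.
\end{proof}

A \emph{coarse $W$-program} is defined like a $W$-program, except that its data are primitive recursive and its conditions are provable in $\PRA$. We require in addition an $\mathcal{L}_{\PV}$-term $b$ with $\PV\vdash b(x)\in W$ and $\PRA\vdash\ell(x,i(x))\preceq b(x)$.

\begin{lemma}[Slowing down]\label{Slow}
A problem has a coarse $W$-program iff it is in $\LS(\omega^k\cdot W)$ for some $k$.
\end{lemma}
\begin{proof}
Given a coarse program, use two kinds of states. One is a start symbol, of level $b(x)$. The other is a triple $\langle z,\gamma,w\rangle$ of level $\gamma\in W$, where $w$ consists of computations showing $G(x,z)$ and $\ell(x,z)=\gamma$. Being such a state is an open $\mathcal{L}_{\PV}$-condition. The theory $\PRA$ proves that every state leads to a solution or to a state of lower level; from the start symbol, pass to $N(x,i(x))$. By Lemma \ref{PR} this round is in some $\LS(\omega^k)$. Apply Lemma \ref{Glue}$(i)$.

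Conversely, let one coarse step run an $\omega^k\cdot W$-program until it halts or its $W$-coordinate drops. The theory $\PRA$ proves that primitive recursive descents in $\omega^k$ terminate, so this step is provably total and primitive recursive. Take for $b(x)$ the initial $W$-coordinate.
\end{proof}

\subsection{Arbitrary Notation Systems}

Call a primitive recursive order $O$ \emph{additive} if for every $\beta$ there are $\beta'$ and a primitive recursive map $O_\beta\cdot2\to O_{\beta'}$ that is $\PRA$-provably order-preserving.

\begin{theorem}\label{General}
Let $O$ be an additive primitive recursive order, and let $T$ have the same $\Pi^0_2$-theorems as $\PRA+\PRWO(O)$. Then
\[
\TSP(T)=\bigcup_{k,\beta}\LS(\omega^k\cdot O^*_\beta)\quad\text{and}\quad\TFNP(T)=\bigcup_{k,\beta}\PLS(\omega^k\cdot O^*_\beta).
\]
\end{theorem}
\begin{proof}
It suffices to prove the first equality. By Lemma \ref{Slow}, its right side consists of the problems with a coarse $O^*_\beta$-program for some $\beta$. The levels along a run of such a program form a primitive recursive sequence, which descends until the program halts. Hence $\PRWO(O)$ proves that it halts.

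Conversely, write $\PRWO_f(\beta)$ as the totality of a search problem, whose solutions are a failure point $n$ together with the computations that verify the failure. This problem has a coarse $O^*_\beta$-program. Its state is $n$, its invariant says that there is no failure before $n$, and its level is $\beta$ for $n=0$ and $f(x,n)$ otherwise. Every $A\in\TSP(T)$ is provably total in $\PV$ from the totality of finitely many such problems and finitely many $C_f$. By Lemmas \ref{Glue}, \ref{PR} and \ref{Slow}, we get $A\in\LS(\omega^k\cdot O^*_\beta\cdot n)$ for some $k,\beta,n$. So $A$ has a coarse $(O^*_\beta\cdot n)$-program. Repeated use of additivity turns it into a coarse $O^*_{\beta'}$-program.
\end{proof}

By Theorem \ref{FriShe}, this covers $\PA+\bigcup_{\beta\in O}\TI(\prec_\beta)$ for every notation system of \cite{FS}, and the orders on the right then have types below that of $O$. If $O$ is a ptime representation in the sense of \cite{AT}, we may take $O^*=O$. The map $(\gamma,\xi)\mapsto\omega^k\cdot\gamma+\xi$ is then an embedding, and we recover (\ref{Old}).

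\subsection{Iterated Consistency}

To iterate consistency we need an ordinal analysis that is uniform in the proof analysed.

\begin{definition}
Let $T\supseteq\PRA$ be a sound theory with a ptime set of axioms. A ptime order $\Theta$ \emph{analyses} $T$ if the following hold.
\begin{description}
\item[(U)] There are primitive recursive $d$ and $f$ for which $\PRA$ proves: if $\pi$ is a $T$-proof of $\forall x\,\sigma(x)$ with $\sigma\in\Sigma^0_1$, then $f(\pi,x,0)=d(\pi)\in\Theta$, and for all $x,n$, either $\sigma(x)$ is true or $f(\pi,x,n+1)\prec f(\pi,x,n)$.
\item[(L)] For every primitive recursive $g$, we have $T\vdash\forall\delta\in\Theta\;\Prov_T(\PRWO_g(\dot\delta))$.
\end{description}
\end{definition}

The classical ordinal analysis shows that $\epsilon_0$ analyses $\PA$. Condition (L) is the formalized version of Gentzen's proof of transfinite induction. Condition (U) comes from following a false branch in Buchholz's notation for the cut-free derivation \cite{Buc}. This also gives, provably in $\PRA$,
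\begin{equation}\label{Height}
d(\pi)\prec\omega_{h(|\pi|)}\quad\text{for some polynomial }h.
\end{equation}

Let $\Gamma$ be a ptime order. By the diagonal lemma, choose a $\Pi^0_1$-formula $C$ with
\[
\PRA\vdash C(\gamma)\leftrightarrow\forall\gamma'\prec\gamma\;\Con(T+C(\dot\gamma')),
\]
and put $T^\gamma=T+C(\gamma)$, as in \cite{Fre}. Thus $T^0$ is $T$ and $T^1$ is $T+\Con(T)$.

\begin{theorem}\label{Progression}
If $\Theta$ analyses $T$, then for every $\gamma\in\Gamma$,
\[
\TFNP(T^\gamma)=\bigcup_{k}\bigcup_{\delta\in\Theta}\PLS\big(\omega^k\cdot(\Theta\cdot\Gamma)_{(\gamma,\delta)}\big).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{Slow} we may work with coarse programs. Let $R_\gamma(y)$ say that $y=\langle\gamma',\rho\rangle$, where $\gamma'\prec\gamma$ and $\rho$ is a proof of a contradiction in $T^{\gamma'}$. Then $\neg C(\gamma)$ is equivalent to $\exists yR_\gamma(y)$.

Suppose $A\in\TFNP(T^\gamma)$, and fix a $T$-proof $\pi_0$ of $\forall x\exists y\,[A(x,y)\vee R_\gamma(y)]$. On input $x$, pass through the levels $(\gamma,f(\pi_0,x,n))$ for $n=0,1,\ldots$ as long as they descend. When the descent fails, (U) and Herbrand's theorem give a witness $y$ primitive recursively. If $A(x,y)$ holds, halt. Otherwise $y=\langle\gamma',\rho\rangle$, and $\rho$ is transformed primitive recursively into a $T$-proof $\pi_1$ of $\exists yR_{\gamma'}(y)$. Continue through the levels $(\gamma',f(\pi_1,0,n))$. A failure of this descent gives a pair $\langle\gamma'',\rho'\rangle$ with $\gamma''\prec\gamma'$, and we repeat. The state records the current element of $\Gamma$, the current proof and $n$. The invariant says that this proof has the stated conclusion and that its descent has not yet failed. This is a coarse program with initial level $(\gamma,d(\pi_0))$.

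Conversely, let $A$ be bounded by $t$ and have a coarse $(\Theta\cdot\Gamma)_{(\gamma_0,\delta_0)}$-program. Put $S(x)=\exists y\leq t(x)\,A(x,y)$, and let $F$ be the sentence
\[
\forall x,z,\gamma,\delta\;[\,G(x,z)\wedge\ell(x,z)=(\gamma,\delta)\to\Prov_{T^\gamma}(S(\dot x))\,].
\]
Let $g(\langle x,z\rangle,n)$ be the $\Theta$-coordinate of the level reached from $z$ in $n$ steps. We claim that $\PRA$ proves
\begin{equation}\label{Star}
F\wedge\PRWO_g(\delta)\wedge C(\gamma)\wedge G(x,z)\wedge\ell(x,z)\preceq(\gamma,\delta)\to S(x).
\end{equation}
Indeed, by $\PRWO_g(\delta)$, the run from $z$ either halts, which gives $S(x)$, or reaches a level with $\Gamma$-coordinate $\gamma'\prec\gamma$. In the second case $T^{\gamma'}$ proves $S(\dot x)$, by $F$, and it is consistent, by $C(\gamma)$. As $S$ is bounded, provable $\Sigma^0_1$-completeness applied to $\neg S$ gives $S(x)$.

Now reason in $T$ and assume $\Prov_T(F)$. Let $x,z,\gamma,\delta$ satisfy the premise of $F$. Then $T$ proves this instance of the premise, by $\Sigma^0_1$-completeness, and it proves $\PRWO_g(\dot\delta)$, by (L). It also proves $F$ and (\ref{Star}). Hence $T^\gamma$ proves $S(\dot x)$. We have shown $T\vdash\Prov_T(F)\to F$, so $T\vdash F$ by L\"ob's theorem. By (L) and soundness, $T\vdash\PRWO_g(\delta_0)$. Taking $z=i(x)$ in (\ref{Star}), we obtain $T^{\gamma_0}\vdash\forall xS(x)$.
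\end{proof}

For $\Theta=\epsilon_0$, the factor $\omega^k$ is absorbed by the embedding $(\delta,\xi)\mapsto\omega^k\cdot\delta+\xi$. Writing $\epsilon_0\cdot\gamma+\delta$ for the element $(\gamma,\delta)$ of $\epsilon_0\cdot\Gamma$, we get:

\begin{corollary}\label{PAProgression}
$\TFNP(\PA^\gamma)=\bigcup_{\delta\prec\epsilon_0}\PLS(\preceq_{\epsilon_0\cdot\gamma+\delta})$. In particular,
\[
\TFNP(\PA+\Con(\PA))=\bigcup_{\beta\prec\epsilon_0\cdot2}\PLS(\preceq_\beta).
\]
\end{corollary}

\subsection{The Hierarchy of Programs}

We now show that one additional copy of $\omega$ always gives a new problem. The point is that slowing a program down by a factor depending on its input does not change the order $\omega\cdot W$.

\begin{theorem}\label{Hierarchy}
For every ptime order $W$, possibly empty, there is a problem in $\PLS(\omega\cdot W+\omega)$ that is not in $\LS(\omega\cdot W+1)$.
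\end{theorem}
\begin{proof}
A \emph{code} for a problem $A$ consists of the data of an $(\omega\cdot W+1)$-program for $A$, written in $\mathcal{L}_0$, together with certificates for its three conditions. Being a code is ptime in the code and the formula $A$. By the diagonal lemma, there is an open $\mathcal{L}_0$-formula $A$ with
\[
\PV\vdash A(x,y)\leftrightarrow(y=0\wedge x\text{ is not a code for }A).
\]
If $A$ were in $\LS(\omega\cdot W+1)$, it would have a code $x_0$. The run on $x_0$ would end with a true instance $A(x_0,y)$, which is impossible.

We construct a program for $A$ over $\omega\cdot(W+1)$. Let $\infty$ be the top of $W+1$, and identify $\omega\cdot W+1$ with the levels up to $(\infty,0)$. If $x$ is not a code, output $0$. Otherwise put $m=c'|x|$, for a large constant $c'$, and simulate the coded program on $x$. A state of the simulation consists of:
\begin{itemize}
\item a state $z$ of the coded program, with transcripts of evaluations showing that $z$ satisfies the coded invariant and has level $(v,j)$;
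\item a counter $r<m$ and a string $w$ with $|w|\geq(|x|+|z|+2)^{2^{m-1-r}}$.
\end{itemize}
Its level is $(v,mj+r)$. We begin with $r=m-1$ and a dummy $z$ of level $(\infty,1)$, whose successor is the coded initial state.

While $r>0$, decrease $r$ and square the length of $w$. When $r=0$, the string $w$ is long enough for Lemma \ref{Eval} to apply to all the coded formulas, both at $z$ and at its successor. So the certified conditions have the value true. Since $A$ and $\prec$ are fixed formulas, their values agree with their truth. We therefore obtain either a solution to $A$, or the next state with its transcripts and a level $(v',j')\prec(v,j)$. In the second case, reset $w$ and put $r=m-1$. As $(v',mj'+m-1)\prec(v,mj)$, the level drops.
\end{proof}

\begin{corollary}\label{Inclusions}
In any order of the form $\omega\cdot V$, and in any ptime representation in the sense of \cite{AT}, we have $\PLS(\preceq_\beta)\subseteq\PLS(\preceq_\gamma)$ iff $\beta\prec\gamma+\omega$. The same holds for $\LS$.
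\end{corollary}
\begin{proof}
Division by $\omega$ identifies a ptime representation with an order $\omega\cdot V$, provably in $\PV$. For a fixed $n$, the first $n$ steps of a program can be included in its initial term, with the least level assigned if it has halted. Hence $\LS(\preceq_{\gamma+n})=\LS(\preceq_\gamma)$. This gives one direction. It also lets us assume, for the other, that $\gamma=\omega\cdot v$. Apply Theorem \ref{Hierarchy} to $W=\{v'\mid v'\prec v\}$.
\end{proof}

\section{Implicit Proofs and Arithmetic}\label{Implicit}

In this section we replace programs by bounded objects. We first define iterated implicit proofs and give a program for their soundness. We then turn an arbitrary program into an implicit proof. Finally, we derive the complete problems and the equivalences of proof systems.

\subsection{Iterated Implicit Proofs}

It is convenient to name tautologies by machines. A \emph{statement} is a machine without input that may make universal binary choices. It is coded as a program index followed by data. The open formula $\Acc(s,u)$ says that $s$ accepts within $|u|$ steps when its choices are read from $u$. We say that $s$ \emph{holds in time $n$} if $\Acc(s,u)$ whenever $|u|\geq n$. The statement $\bot$ rejects at once. For a propositional formula $\tau$, the statement $s_\tau$ chooses an assignment and accepts iff it satisfies $\tau$.

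An \emph{$\EF$-proof of $s$} consists of $s$, a number $n$, and an Extended Frege derivation of the Cook--Levin tautology saying that $s$ holds in time $n$. As usual for implicit proofs \cite{Kra04,BB}, derivations are annotated so that their correctness is local. That is, correctness of a proof of length $L$ is decided by a test with random access to it, making $O(\log L)$ universal choices and running in time polynomial in $\log L$. Trailing zeros are ignored. A circuit \emph{describes} its truth table.

Let $\cir(e,a,n)$ be the standard circuit that has $n$ input bits $j$ and simulates $n$ steps of the machine $e$ on $(a,j)$. Each bit of its code is computable in time polynomial in $|e|$, $\log n$ and $\log|a|$, given access to the bits of $a$.

We use three known facts about $\EF$.

\begin{theorem}[\cite{Cook,Kra95,Kra04,BB}]\label{Known}
\begin{description}
\item[$(i)$] $\PV$ proves that if $X$ is an $\EF$-proof of $s$, then $s$ holds in time $|X|$.
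\item[$(ii)$] Let $S$ and $t$ be terms. If $\PV$ proves that $S(d)$ holds in time $|t(d)|$, then some term $\PV$-provably maps $d$ to an $\EF$-proof of $S(d)$.
\item[$(iii)$] Let $g$ be a term, and let $S_d$ be a string of length at most $g(d)$ whose length and individual bits are computed from $d$ by terms. Let $U(d)$ have the form $\forall y\leq t(d)\,B(d,y)$ with $B$ open. Suppose that
\[
\PV\vdash U(d)\wedge|u|=g(d)\to\Acc(S_d,u).
\]
Then there are $e$ and $c$ such that $\PV$ proves: if $U(d)$, then $\cir(e,d,|d|^c)$ describes an $\EF$-proof of $S_d$. Here this means that every branch of the local test accepts and that the conclusion agrees bitwise with $S_d$.
\end{description}
\end{theorem}

Parts $(i)$ and $(ii)$ are Cook's soundness and simulation theorems. Part $(iii)$ is the uniform simulation of $V^1_2$ by $\EF$, written in first-order notation. Indeed, if $u$, $S_d$ and the computation table are regarded as bounded sets, its hypothesis becomes a theorem of $V^1_2$ without set quantifiers. The propositional translation of that theorem has an $\EF$-proof \cite[Chapter 9]{Kra95}, in which $U(d)$ and the bits of $S_d$ become constants. The lines of this proof are computable from their addresses in ptime, and $S^1_2$ verifies their correctness \cite{Kra04,BB}. The resulting assertion is $\forall\Sigma^b_1$, so it is provable in $\PV$.

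\begin{definition}\label{Iterated}
Let $\Gamma$ be a ptime order. A \emph{$\gamma$-proof of $s$} is an $\EF$-proof either of $s$ or of a statement $K(\gamma,s,\delta,C)$, for some $\delta$ and $C$. The statement $K(\gamma,s,\delta,C)$ checks that $\delta\prec\gamma$, and then runs the local test that the circuit $C$ describes a $\delta$-proof of $s$. We call $\gamma$ the \emph{height} of the proof.
\end{definition}

The definition is not circular. The local test for a $\delta$-proof of $s$ is the test for $\EF$, together with a check that the conclusion either is $s$ or begins with the index of $K$, followed by $\delta$ and $s$. So $K$ never calls itself. It only needs its own index, which the recursion theorem supplies, and it rejects malformed data.

Let the open formula $\Ok(C,\gamma,s,u)$ say that branch $u$ of this test accepts $C$ as describing a $\gamma$-proof of $s$. We impose a fixed time bound, polynomial in $|C|+|\gamma|+|s|$, and pad or truncate $u$ accordingly. In $\PV$, ``$C$ describes a $\gamma$-proof of $s$'' means $\forall u\,\Ok(C,\gamma,s,u)$. The statement $K$ evaluates $\Ok$, and so runs in polynomial time.

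\begin{definition}
The problem $\WP_\gamma$ is: given a circuit $C$, find a branch $u$ with $\neg\Ok(C,\gamma,\bot,u)$. In the system $i_\gamma\EF$, a proof of $\tau$ is a $\gamma$-proof of $s_\tau$. In the system $i_\Gamma\EF$, it is a pair of some $\gamma\in\Gamma$ and a $\gamma$-proof of $s_\tau$.
\end{definition}

The problem $\WP_\gamma$ is bounded. The system $i_0\EF$ is equivalent to $\EF$, and each successor step is Kraj\'\i\v cek's operation $P\mapsto[\EF,P]$. (His $iP$ is $[P,P]$.)

\begin{lemma}[Soundness]\label{Sound}
Consider the problem: given $\gamma$, $s$ and $C$, find either $u$ with $\neg\Ok(C,\gamma,s,u)$ or an $\EF$-proof of $s$. It has an $\omega\cdot\Gamma$-program whose initial $\Gamma$-coordinate is $\gamma$.
\end{lemma}
\begin{proof}
We use Lemma \ref{Glue}$(i)$. A state of level $\delta$ is a pair $(\delta,C')$ that either equals $(\gamma,C)$ or comes with an $\EF$-proof of some $K(\gamma',s,\delta,C')$. A round produces an exponentially long string, which takes $\omega$ levels. It then computes the table $X$ of $C'$ and runs all branches of the test.

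By Theorem \ref{Known}$(i)$, a branch can fail only in the initial state, and then we output it. Otherwise $X$ is a $\delta$-proof of $s$. If its conclusion is $s$, we output $X$. If not, its conclusion is some $K(\delta,s,\delta',C'')$, and $\delta'\prec\delta$ by Theorem \ref{Known}$(i)$. The next state is $(\delta',C'')$, together with $X$.
\end{proof}

\subsection{From Programs to Proofs}

The next lemma is the main step of the paper. Each layer of the implicit proof stores a state of the program, and has to prove that the next layer is correct. All layers come from one template. We store in each layer a certificate for the correctness of this template, so that the template can use its own correctness through Lemma \ref{Eval}.

\begin{lemma}\label{Main}
Let $\iota$ embed $5\cdot W$ in $\Gamma$. Suppose that $A$ has an $\omega\cdot W$-program, and let $v(x)$ be its initial $W$-coordinate. Let $s(x)$ be a term and let $U(x)$ be $\forall y\leq t(x)\,B(x,y)$, with $B$ open. Suppose that
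\[
\PV\vdash U(x)\wedge A(x,y)\to s(x)\text{ holds in time }|y|.
\]
Then there is a term $D$ such that
\[
\PV\vdash U(x)\to D(x)\text{ describes an }\iota(v(x),3)\text{-proof of }s(x).
\]
\end{lemma}
\begin{proof}
We may assume that each state $z$ contains the input $x$ and its own level $(v,j)$. Starting from $z$, the program then halts or lowers its $W$-coordinate within $j+1\leq2^{|z|}$ steps. Each step increases lengths at most polynomially. So there is a constant $c_1$ such that $\PV$ can carry out this part of the run, and verify it by length induction, given a string of length $\exp_3(|z|+c_1)$.

\emph{Records.} Fix a large constant $n_0\geq c_1$. A \emph{record} is a tuple $d=\langle z,r,q,w\rangle$ in which $G(x,z)$ holds, $r\leq3$, and $w$ is a string of ones with
\[
|w|\geq n_0+\exp_2(|q|),\qquad\text{and}\qquad|w|\geq\exp_{3-r}(|z|+c_1)\ \text{ if }r<3 .
\]
Its \emph{height} is $\lambda(d)=\iota(v,r)$, where $v$ is the $W$-coordinate of $z$. If $r>0$, put
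\[
d^+=\langle z,r-1,q,1^{2^{|d|}}\rangle .
\]
If $r=0$, run the program from $z$ as above. If it halts, call $d$ \emph{final}. Otherwise it reaches a state $z'$ with a lower $W$-coordinate, and we put $d^+=\langle z',3,q,w\rangle$.

For a non-final $d$, we have $|d^+|\leq2^{O(|d|)}$. The length, the individual bits and the height of $d^+$ are computable from $d$ in ptime. The theory $\PV$ proves that $\lambda(d^+)\prec\lambda(d)$, and that $d^+$ is a record whenever it exists.

\emph{Self-reference.} By the diagonal lemma, choose an open $\mathcal{L}_0$-formula $\eta(d)$ expressing the following. The tuple $d$ is a record, and its component $q$ has the form $\langle e,c,Y,\pi\rangle$, where $e$ is a machine, $c$ is a number in unary, $Y$ is an $\mathcal{L}_0$-term, and $\pi$ is a certificate for the formula $\Phi_{e,c,Y}(d',u')$ given by
\begin{multline*}
\eta(d')\wedge\big[Y(d',u')\leq t(x')\to B(x',Y(d',u'))\big]\\
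\to\Ok\big(\cir(e,d',|d'|^c),\lambda(d'),s(x'),u'\big).
\end{multline*}
Here $x'$ is the input stored in $d'$. The formula is written in $\mathcal{L}_0$, with a numeral for $e$ and an iteration of $\#$ for the unary clock $|d'|^c$. Since $d^+$ has the same $q$ as $d$, it satisfies $\eta$ whenever $d$ does.

For $d$ satisfying $\eta$, define the statement
\[
M_d=\begin{cases}
s(x)&\text{if $d$ is final,}\\
K\big(\lambda(d),s(x),\lambda(d^+),\cir(e,d^+,|d^+|^c)\big)&\text{otherwise,}
\end{cases}
\]
and put $M_d=\bot$ for other $d$. Write $n=|d|$. We have $c\leq|q|\leq\log\log n$. So $M_d$ has length at most $2^{n^2}$, and its length and individual bits are computable from $d$ in ptime.

\emph{The statement $M_d$ holds.} We claim that
\begin{equation}\label{Psi}
\PV\vdash U(x)\wedge\eta(d)\wedge|u|=2^{|d|^2}\to\Acc(M_d,u).
\end{equation}
Reason in $\PV$. If $d$ is final, the run gives a solution $y$ of length polynomial in $n$, and the hypothesis of the lemma applies.

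Otherwise, the length of $u$ ensures that $d^+$ and the circuit $C=\cir(e,d^+,|d^+|^c)$ exist. The statement $M_d$ runs in time $2^{O(cn)}\leq|u|$. Its check $\lambda(d^+)\prec\lambda(d)$ succeeds. It then evaluates $\Ok(C,\lambda(d^+),s(x),u')$, for some $u'$ of length $2^{O(cn)}$ read from $u$. To apply Lemma \ref{Eval} to the certificate $\pi$ at the assignment $(d^+,u')$, we need a string of length
\[
\big(2^{O(cn)}\big)^{2^{O(|q|)}}\leq2^{\,n(\log n)^{O(1)}}\leq2^{n^2},
\]
and $u$ is such a string. The constants here do not depend on $\eta$ or $n_0$, so $n_0$ can be fixed in advance to make the inequalities hold. Thus $\Phi_{e,c,Y}(d^+,u')$ has the value true. Its first premise is true, since $\eta(d^+)$ holds. Its second premise is true by $U(x)$, whatever the value of $Y$ may be. Evaluation commutes with the function symbols, so the first argument of its conclusion has the value $C$. Hence $\Ok(C,\lambda(d^+),s(x),u')$ holds and $M_d$ accepts. This proves (\ref{Psi}).

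\emph{Choosing the certificate.} Apply Theorem \ref{Known}$(iii)$ to (\ref{Psi}). We obtain standard $e_0$ and $c_0$ such that, provably in $\PV$, the assumptions $U(x)$ and $\eta(d)$ imply that $\cir(e_0,d,|d|^{c_0})$ describes an $\EF$-proof of $M_d$. By the form of $M_d$, this is a $\lambda(d)$-proof of $s(x)$. That is,
\begin{equation}\label{Template}
\PV\vdash U(x)\wedge\eta(d)\to\Ok\big(\cir(e_0,d,|d|^{c_0}),\lambda(d),s(x),u\big).
\end{equation}
Herbrand's theorem, applied to the quantifier in $U$, gives an $\mathcal{L}_0$-term $Y_0$ with $\PV\vdash\Phi_{e_0,c_0,Y_0}$. Let $\pi_0$ be a certificate for this formula, and put $q_0=\langle e_0,c_0,Y_0,\pi_0\rangle$. Let $w_0$ be a fixed string of $n_0+\exp_2(|q_0|)$ ones. Then $\PV$ proves $\eta(d_x)$ for $d_x=\langle i(x),3,q_0,w_0\rangle$. By (\ref{Template}), the term $D(x)=\cir(e_0,d_x,|d_x|^{c_0})$ is as required.
\end{proof}

\subsection{Complete Problems and Proof Systems}

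We apply Lemma \ref{Main} twice. The first application takes $U$ to say that there is no solution.

\begin{theorem}\label{Complete}
Let $\Gamma$ and $W$ be ptime orders.
\begin{description}
\item[$(i)$] $\WP_\gamma\in\PLS(\omega\cdot\Gamma_\gamma)$ for every $\gamma\in\Gamma$.
\item[$(ii)$] If $\iota$ embeds $5\cdot W$ in $\Gamma$, then every problem in $\PLS(\omega\cdot W_\beta)$ reduces to $\WP_{\iota(\beta,3)}$.
\end{description}
\end{theorem}
\begin{proof}
Part $(i)$ is Lemma \ref{Sound} for $s=\bot$, since $\PV$ proves that $\bot$ has no $\EF$-proof.

For $(ii)$, let $A$ be bounded by $t$. By adding a dummy first step where necessary, we may assume that its program starts with $W$-coordinate $\beta$. Apply Lemma \ref{Main} with $s(x)=\bot$ and $U(x)=\forall y\leq t(x)\,\neg A(x,y)$. Its hypothesis holds vacuously, and we get
\[
\PV\vdash\neg\Ok(D(x),\iota(\beta,3),\bot,u)\to\exists yA(x,y).
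\]
Herbrand's theorem gives the second term of the reduction.
\end{proof}

\begin{corollary}\label{CompleteCor}
Each of the following classes consists exactly of the bounded problems that reduce to $\WP_\xi$ for some $\xi$ in the range indicated.
\begin{description}
\item[$(i)$] $\bigcup_{\xi\prec\lambda}\PLS(\omega\cdot\Gamma_\xi)$, where $\Gamma=\omega\cdot V$ and $\lambda$ is any limit in $\Gamma$; the range is $\xi\prec\lambda$.
\item[$(ii)$] $\TFNP(T)$, for $T$ as in Theorem \ref{General}; the range is $\xi\in\omega^k\cdot O^*$, for all $k\geq1$.
\item[$(iii)$] $\TFNP(\PA^\gamma)$; the range is $\xi\prec\epsilon_0\cdot(\gamma+1)$. In particular, the range for $\TFNP(\PA)$ is $\xi\prec\epsilon_0$.
\end{description}
\end{corollary}
\begin{proof}
In each case, let $\iota(\xi,r)$ replace the last coordinate $\delta$ of $\xi$ by $5\cdot\delta+r$. This is an embedding, and it preserves the range. Combine Theorem \ref{Complete} with Theorems \ref{General} and \ref{Progression}.
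\end{proof}

For the second application, regard a propositional proof system as a ptime function $Q$ onto the tautologies. Let $\Snd_Q(x,y)$ say that $|y|\geq2^{|Q(x)|+c}$ and that all assignments satisfy $Q(x)$. The first conjunct makes this a ptime condition. We choose the constant $c$ so that it implies that $s_{Q(x)}$ holds in time $|y|$.

\begin{lemma}\label{Simulation}
Let $\iota$ embed $5\cdot W$ in $\Gamma$, and let $\Snd_Q$ have an $\omega\cdot W$-program with initial $W$-coordinate $v(x)$. Then some term $\PV$-provably maps $x$ to an $\iota(v(x),4)$-proof of $s_{Q(x)}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{Main} with $s(x)=s_{Q(x)}$ and a trivial $U$. Then $\PV$ proves that the statement $K(\iota(v(x),4),s(x),\iota(v(x),3),D(x))$ holds in polynomial time. Use Theorem \ref{Known}$(ii)$.
\end{proof}

In the \emph{strong proof system} $Q_T$ of a theory $T$, a proof of $\tau$ is a $T$-proof of the sentence ``$\tau$ is a tautology'' \cite{Pud20}. We take $\PA$ in its usual language and $S^1_2$ with a finite axiomatization. In $i_\omega\EF$, heights are written in unary. Let $\EA$ be $\PV$ with the totality of exponentiation.

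\begin{theorem}\label{Systems}
\begin{description}
\item[$(i)$] $\PA$ proves the soundness of a proof system $Q$ iff $Q$ is $\PV$-provably polynomially simulated by $i_\gamma\EF$ for some $\gamma\prec\epsilon_0$.
\item[$(ii)$] $Q_{\PA}\equiv_p i_{\epsilon_0}\EF$.
\item[$(iii)$] $Q_{S^1_2}\equiv_p i_\omega\EF$.
\end{description}
\end{theorem}
\begin{proof}
Throughout, $\iota(v,r)=5\cdot v+r$.

$(i)$ If $\PA$ proves that $Q$ is sound, then $\Snd_Q\in\TSP(\PA)$. By Theorem \ref{General}, it is in $\LS(\preceq_\beta)$ for some $\beta\prec\epsilon_0$. So it has an $\omega\cdot\epsilon_0$-program with constant initial coordinate $\beta$, and Lemma \ref{Simulation} gives the simulation. Conversely, $\PA$ proves the soundness of each $i_\gamma\EF$, by Lemma \ref{Sound} and Theorem \ref{Known}$(i)$.

$(ii)$ From a $Q_{\PA}$-proof $x$ we compute in ptime a $\PA$-proof $\pi_x$ of $\exists y\,\Snd_{Q_{\PA}}(\bar x,y)$. By (U), following the descent $f(\pi_x,0,n)$ is a coarse $\epsilon_0$-program for $\Snd_{Q_{\PA}}$. By (\ref{Height}), the term $b(x)=\omega_{h(|\pi_x|)}$ bounds its initial level. Lemma \ref{Slow} and the embedding of $\omega^k\cdot\epsilon_0$ in $\epsilon_0$ give an $\epsilon_0$-program, and hence an $\omega\cdot\epsilon_0$-program. By Lemma \ref{Simulation}, the system $i_{\epsilon_0}\EF$ simulates $Q_{\PA}$.

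For the converse, let $P(\gamma)$ say that every statement with a $\gamma$-proof holds in some time. The argument of Lemma \ref{Sound} shows in $\PA$ that $P$ is progressive. For a fixed formula, $\PA$-proofs of transfinite induction up to $\omega_n$ can be constructed in time polynomial in $n$, by the explicit construction in \cite{FP}. Given a $\gamma$-proof $X$ of $s_\tau$, we have $\gamma\prec\omega_n$ for some $n=O(|\gamma|)$. This inequality and the correctness of $X$ are true ptime facts, so their proofs can be constructed in ptime. Together these give a $\PA$-proof that $\tau$ is a tautology.

$(iii)$ The theory $\EA$ proves that $S^1_2$ has no cut-free refutation. It also proves that cuts can be eliminated from a proof of length $n$ whenever $\exp_{O(n)}(0)$ exists; see \cite{WiPa} and \cite[Chapter V]{HP}. A $Q_{S^1_2}$-proof $x$ and an assignment falsifying its conclusion yield a refutation of $S^1_2$ of length polynomial in $|x|$. So, for some polynomial $h'$, the theory $\EA$ proves that $\Snd_{Q_{S^1_2}}$ has a solution at $x$ whenever $\exp_{h'(|x|)}(0)$ exists. By Lemma \ref{Glue}$(ii)$, finding a solution from this number is in $\LS(\omega\cdot m)$ for a constant $m$. Computing the number takes $h'(|x|)$ rounds, each in $\LS(\omega)$. Thus $\Snd_{Q_{S^1_2}}$ has an $\omega\cdot W$-program, where $W$ consists of the numbers in unary. Lemma \ref{Simulation} gives one simulation.

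For the other, each round in the proof of Lemma \ref{Sound} increases lengths at most exponentially. So, by length induction on the rounds, there is a constant $c$ such that $\PV$ proves: if $X$ is a $k$-proof of $s_\tau$ and $\exp_{c(k+|X|)}(0)$ exists, then $\tau$ is a tautology. By shortening of cuts, $S^1_2$-proofs that $\exp_n(0)$ exists can be constructed in time polynomial in $n$ \cite{Pud98}. Since $k$ is given in unary, we obtain the required $S^1_2$-proof in ptime.
\end{proof}

\begin{remark}\label{Fixed}
The height in Theorem \ref{Systems}$(iii)$ cannot be kept constant if the simulation is to be provable in $\PV$, or even in $\EA$. By Lemma \ref{Sound}, $\EA$ proves the soundness of each fixed $i_k\EF$. The soundness of $Q_{S^1_2}$, however, implies $\Con(S^1_2)$, which $\EA$ does not prove \cite{WiPa}. To exclude a polynomial bound on proof length at a constant height, with no provability requirement, one would have to prove superpolynomial lower bounds for $\EF$.
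\end{remark}

\end{document}
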